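# Perturbation-tolerant structural controllability with any number of inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Xia, Wang and Zhang characterized the single-input structured systems that generically stay controllable under all perturbations of a prescribed set of entries. They left the multi-input case open. We give a necessary and sufficient graph condition for any number of inputs and a deterministic polynomial-time test. The same condition characterizes tolerance of real perturbations, and it also decides multi-input partial strong structural controllability. For a numerically given system, we show that deciding whether perturbations of prescribed entries can destroy controllability is in P over ℂ and is ∃ℝ-complete over ℝ.

## 1. Introduction

Consider $\dot x=Ax+Bu$ with $n$ states and $m$ inputs. Fix a zero pattern $[\bar A,\bar B]$ for $[A,B]$ and a set $F$ of perturbable positions. The structured system is *perturbation-tolerantly structurally controllable* (PTSC) [1] if, for almost every realization $(A,B)$, the pair $(A+\Delta A,B+\Delta B)$ is controllable for every complex $[\Delta A,\Delta B]$ supported on $F$. For $F=\emptyset$ this is Lin's structural controllability [6].

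### Previous results

- Zhang, Xia, Wang and Zhang [1] proved that tolerance is a generic property. Their main theorem characterizes PTSC for $m=1$, with an $O(|F|n^4)$ test. It uses a reduction to one perturbed entry, which fails for $m>1$. They list multiple inputs, real perturbations and dependent parameters as open directions.
- Zhang and Xia [2] studied *partial strong structural controllability*, in which some entries are generic and others take arbitrary nonzero values. They characterized the single-input case and gave conditions for a special multi-input case.
- Zhang, Xia and Wang [3] characterized when a generic constant matrix can be perturbed to lose full rank, with applications to descriptor systems. This covers the uncontrollable mode $0$. The main difficulty in PTSC comes from nonzero modes that depend on the realization.
- Jia, van Waarde, Trentelman and Camlibel [5] solved the multi-input problem with zero, nonzero and arbitrary entries, but no generic ones.
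- Zhang, Xia and Zhan [4] proved that deciding whether a given system can be made uncontrollable is NP-hard for general affinely parameterized perturbations, real or complex. In their reduction, one parameter occurs in several entries.

To my knowledge, neither a graph criterion nor a polynomial-time test was known for general multi-input PTSC.

### New results

Let $e$ be the number of vertices and edges of the pattern.

1. **Theorem 1** characterizes PTSC for every $m$ and describes the uncontrollable modes that perturbations can create. It holds for arbitrary structured polynomial matrices.
2. **Theorem 2** tests the criterion in time $O(n^2e)$. For $m=1$ the time is $O(ne)\subseteq O(n^3)$, improving $O(|F|n^4)$.
3. **Theorem 3** shows that real and complex PTSC are equivalent.
4. **Theorem 4** decides partial strong structural controllability in polynomial time for every $m$.
5. **Theorem 5** determines the complexity of the problem for numerically given systems. **Corollary 6** gives a randomized polynomial-time test when the nominal entries depend affinely on shared parameters.

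The forcing rule below combines the colour-change rule of [5] with Dulmage–Mendelsohn blocks [7]. The word "fort" comes from zero forcing [8]. Related triangular forms for constant partial matrices appear in [9].

## 2. The criterion

### Patterns

A *pattern* $P$ consists of a row set $R$ with $|R|=n\ge1$, a column set $C$, and two finite sets $S,F\subseteq R\times C\times\mathbb Z_{\ge0}$. We regard $(i,j,k)$ as an edge of *degree* $k$ between row $i$ and column $j$. Edges in $S$ are *solid* and edges in $F$ are *dashed*. A triple in both sets gives two parallel edges. Put $e=|R|+|C|+|S|+|F|$.

With $E_{ij}$ denoting the matrix units, define

$$
H_c(\lambda)=\sum_{(i,j,k)\in S}c_{ijk}\lambda^kE_{ij},
\qquad
\Delta_\delta(\lambda)=\sum_{(i,j,k)\in F}\delta_{ijk}\lambda^kE_{ij}.
$$

The set of *attainable modes* is

$$
\Lambda(c)=\{z\in\mathbb C:\ \operatorname{rank}(H_c(z)+\Delta_\delta(z))<n\text{ for some }\delta\in\mathbb C^F\}.
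$$

The pattern is *tolerant* if $\Lambda(c)=\emptyset$ for almost every $c\in\mathbb C^S$. The set $\{c:\Lambda(c)\neq\emptyset\}$ is constructible, so it has measure zero exactly when it lies in a proper algebraic subset.

Call $c$ *generic* if its coordinates are algebraically independent over $\mathbb Q$. Almost every point of $\mathbb C^S$, and almost every point of $\mathbb R^S$, is generic.

For a state-space system, use the following edges:

- a solid edge of degree 0 for each free entry of $[\bar A,\bar B]$;
- a solid edge $(i,i,1)$ for each state $i$;
- a dashed edge of degree 0 for each perturbable position.

Dividing each state column $i$ by $-c_{ii1}$ turns $H_c(\lambda)$ into $[A-\lambda I,B]$. This preserves ranks and the set of allowed perturbations. The map $c\mapsto(A,B,(c_{ii1})_i)$ is a diffeomorphism where all $c_{ii1}\ne0$. By Fubini's theorem, "almost every $c$" and "almost every $(A,B)$" are therefore interchangeable, over both ℝ and ℂ.

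By the Popov–Belevitch–Hautus (PBH) test, **the system is PTSC exactly when its pattern is tolerant**. The model also covers the corresponding rank conditions for descriptor pencils $[A-\lambda E,B]$ and for higher-order systems.

### Blocks and forts

For $W\subseteq R$ and $J\subseteq C$, let $N_W(J)$ be the set of rows in $W$ joined to $J$ by a solid edge.

- A column is *active at $W$* if it has a solid edge into $W$ and no dashed edge into $W$.
- A *fort* is a nonempty $W\subseteq R$ such that $|N_W(J)|>|J|$ for every nonempty set $J$ of columns active at $W$.
- A *block at $W$* is a pair $(I,J)$, where $J$ is an inclusion-minimal nonempty set of active columns with $|N_W(J)|\le|J|$, and $I=N_W(J)$.
- A block is *balanced* if there are integers $\alpha_i,\beta_j$ such that $k=\alpha_i+\beta_j$ for every solid edge $(i,j,k)$ with $i\in I$ and $j\in J$.

A *forcing sequence* starts from $W_1=R$. At step $s$ it chooses a block $(I_s,J_s)$ at $W_s$ and sets $W_{s+1}=W_s\setminus I_s$. It is *complete* if it reaches $\emptyset$. A sequence that cannot be extended ends at $\emptyset$ or at a fort.

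Let $P_0$ be the pattern that keeps only the edges of degree 0. Let $P-j$ be $P$ with column $j$ deleted.

If $P$ has no fort, fix any complete forcing sequence $(I_s,J_s)_{s=1}^t$ and any columns $j_s\in J_s$. Put

$$d_s(\lambda)=\det H_c(\lambda)[I_s,J_s].$$

Call block $s$ *critical* if it is unbalanced and $P-j_s$ has a fort.

**Theorem 1.** *A pattern $P$ is tolerant if and only if $P_0$ has no fort, $P$ has no fort, and no block of the chosen sequence is critical. More precisely, the following hold for every generic $c$.*

*(a) $0\in\Lambda(c)$ if and only if $P_0$ has a fort.*

*(b) If $P$ has a fort, then $\Lambda(c)$ contains all but finitely many complex numbers.*

*(c) If $P$ has no fort, then $\Lambda(c)\setminus\{0\}$ is exactly the set of nonzero roots of the polynomials $d_s$ of the critical blocks. Every critical block contributes at least one root.*

**Example.** Write $*$ for a generic entry and $?$ for a perturbable one, and take

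$$
A=\begin{pmatrix}*&*\\ *&*\end{pmatrix},\qquad
B=\begin{pmatrix}*&*\\ ?&?\end{pmatrix}.
$$

The two state columns form a block in both $P_0$ and $P$, and in $P$ this block is unbalanced. Deleting a state column makes $\{1,2\}$ a fort. Hence the attainable modes are exactly the eigenvalues of $A$.

If either $?$ is replaced by $*$, that input column forms a block with the remaining state column, and the pattern is tolerant. So testing one perturbed entry at a time, as in [1], would give the wrong answer here.

## 3. Proof of Theorem 1

**Lemma 1.** *A block $(I,J)$ has $|I|=|J|$ and has a solid perfect matching. Within the block, every nonempty proper subset of $I$ or of $J$ has more neighbours than elements.*

*Proof.* For subsets of $J$, the last claim is minimality. It gives $|I|\ge|J|$ when $|J|>1$, and activity gives this when $|J|=1$. Thus $|I|=|J|$, and Hall's theorem gives a perfect matching.

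Let $\emptyset\ne U\subsetneq I$, and let $J'$ be the set of columns in $J$ not adjacent to $U$. Then $J'\ne J$, since $I=N_W(J)$. If $J'=\emptyset$, then $U$ has $|J|>|U|$ neighbours. Otherwise $|I|-|U|\ge|N_W(J')|>|J'|$, so $|J\setminus J'|>|U|$. ∎

### A fixed value of λ

Call a constant matrix *faithful* to a pattern if it satisfies two conditions:

- it vanishes at positions with no solid edge;
- every square submatrix that has a solid perfect matching is nonsingular.

Distinct perfect matchings contribute distinct monomials in $c$ to a minor of $H_c(\lambda)$. Consequently:

> (∗) A minor of $H_c(\lambda)$ that has a solid perfect matching is a nonzero integer polynomial in $(c,\lambda)$.

So, for generic $c$, the matrix $H_c(z)$ is faithful to $P$ for all but finitely many $z$. Applying (∗) to $P_0$ shows that $H_c(0)$ is faithful to $P_0$.

**Lemma 2.** *Let $\mathbb K\in\{\mathbb R,\mathbb C\}$, and let $M$ be a matrix over $\mathbb K$ faithful to a pattern. The following are equivalent.*

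*(i) The pattern has no fort.*

*(ii) The pattern has a complete forcing sequence.*

*(iii) $M+\Delta$ has full row rank for every $\Delta$ over $\mathbb K$ supported on the dashed positions.*

*Proof.* (i)⇒(ii). Extend a forcing sequence as far as possible.

(ii)⇒(iii). The columns in $J_s$ have no dashed edge into $W_s$ and no edge at all into $W_{s+1}$. Hence the sets $J_s$ are disjoint, and the columns of $M+\Delta$ in $J_1\cup\dots\cup J_t$ form a square block-triangular matrix. Its determinant is

$$\pm\prod_s\det M[I_s,J_s].\tag{1}$$

This is nonzero by Lemma 1 and faithfulness.

(iii)⇒(i). Suppose $W$ is a fort, and let $J$ be the set of all columns active at $W$. For each $i\in W$, Hall's theorem matches $J$ into $W\setminus\{i\}$. Thus $M[W\setminus\{i\},J]$ has rank $|J|$, and $M[W,J]$ has a left null vector that is nonzero at $i$.

A suitable linear combination of these vectors, extended by zeros, is a vector $q$ with support exactly $W$ that annihilates the columns in $J$.

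A column $j\notin J$ either has no edge into $W$, or has a dashed edge to some $i\in W$. In the first case $q$ already annihilates it. In the second, choose one such $i$ and set $\Delta_{ij}=-(q^TM)_j/q_i$. With all other entries of $\Delta$ zero, we get $q^T(M+\Delta)=0$. ∎

### Roots of a block

For a block $(I,J)$, write $d(\lambda)=\det H_c(\lambda)[I,J]$. The potential argument in the next lemma is standard; compare [7].

**Lemma 3.** *For generic $c$, the polynomial $d$ has a nonzero root if and only if the block is unbalanced. If the block is unbalanced, then $d$ has a positive real root for all $c$ in some nonempty open subset of $\mathbb R^S$.*

*Proof.* In a balanced block, every perfect matching has total degree $\sum\alpha_i+\sum\beta_j$. So $d$ is a nonzero monomial in $\lambda$.

For the converse, fix a perfect matching $\mu$ with edges $(i,\mu(i),k_i)$. Form a digraph on $J$ with an arc $j\to\mu(i)$ of weight $k-k_i$ for every other edge $(i,j,k)$ of the block. Loops are allowed. This digraph is strongly connected: a nonempty proper subset with no outgoing arc would contradict Lemma 1.

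Suppose all directed cycles have weight zero. Then the weight of a walk from a fixed base vertex to $j$ depends only on $j$; call it $\pi(j)$. The integers $\alpha_i=k_i+\pi(\mu(i))$ and $\beta_j=-\pi(j)$ show that the block is balanced.

An unbalanced block therefore has a simple directed cycle of nonzero weight. Exchanging along it gives a perfect matching $\mu'$ whose total degree $p'$ differs from the total degree $p$ of $\mu$. Distinct matchings do not cancel, so for generic $c$ both $\lambda^p$ and $\lambda^{p'}$ occur in $d$. Hence $d$ has a nonzero root.

The only perfect matchings in $\mu\cup\mu'$ are $\mu$ and $\mu'$. Give the edges of $\mu\cup\mu'$ suitable coefficients $\pm1$, and give the other edges coefficient zero, so that $d=\pm(\lambda^p-\lambda^{p'})$. Then $d(1/2)\,d(2)<0$. This is an open condition on $c\in\mathbb R^S$, and it forces a root in $(1/2,2)$. ∎

The next lemma is the key step. It says that a nonzero root can be exchanged for any one coefficient of the block without losing algebraic independence. It sharpens the observation in the appendix of [1] that such a root depends on every column of the block.

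**Lemma 4.** *Let $c$ be generic, let $z\ne0$ be a root of $d$, and put $X=H_c(z)[I,J]$.*

*(a) Every column of $X$ is a linear combination of the other columns.*

*(b) For every solid edge $f$ of the block, the numbers $z$ and $c_g$ ($g\in S\setminus\{f\}$) are algebraically independent over $\mathbb Q$.*

*(c) For every $j\in J$, the matrix $H_c(z)$ with column $j$ deleted is faithful to $P-j$.*

*Proof.* Let $v\ne0$ satisfy $v^TX=0$, scaled so that one coordinate equals 1. Let $U$ be its support, and let $U'\subseteq J$ be the set of neighbours of $U$.

For each $j\in U'$, the equation $(v^TX)_j=0$ can be solved for one coefficient $c_{ijk}$ with $i\in U$, because its multiplier $v_iz^k$ is nonzero. Different equations involve disjoint sets of coefficients. Thus $\mathbb Q(c)$ lies in the field generated by the other $|S|-|U'|$ coefficients, by $|U|-1$ coordinates of $v$, and by $z$. Comparing transcendence degrees gives

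$$|S|\le |S|-|U'|+|U|.$$

So $|U'|\le|U|$, and Lemma 1 forces $U=I$.

The same argument applies to right null vectors. Hence every nonzero left or right null vector of $X$ has full support. This proves (a).

Both kernels are one-dimensional, since two independent null vectors would have a nonzero combination with a zero coordinate. Therefore $\operatorname{adj}X$ is a nonzero multiple of $wv^T$, where $w$ spans the right kernel. So every cofactor of $X$ is nonzero. (For a $1\times1$ matrix the cofactor is 1.)

Let $f=(i,j,k)$. The expression $\det X$ is affine in $c_f$, and its slope is $z^k$ times a cofactor. The slope is nonzero, so the equation $\det X=0$ gives

$$c_f\in\mathbb Q\bigl(z,\ (c_g)_{g\ne f}\bigr).$$

This field contains $\mathbb Q(c)$, so it has transcendence degree at least $|S|$. Its $|S|$ displayed generators are therefore algebraically independent. This proves (b).

For (c), apply (b) to an edge $f$ of the block in column $j$. Minors that avoid column $j$ do not involve $c_f$, so (∗) gives faithfulness. ∎

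### Completing the proof

For $z\ne0$, the matrix $\Delta_\delta(z)$ ranges over all matrices supported on the dashed positions of $P$. For $z=0$, the same holds with $P_0$ in place of $P$. Parts (a) and (b) of Theorem 1 now follow from Lemma 2 and the remarks after (∗).

For (c), note that the identity (1) uses only the zero pattern. So for every $\delta$, the matrix $H_c(\lambda)+\Delta_\delta(\lambda)$ has the maximal minor $\pm\prod_s d_s(\lambda)$. Every nonzero attainable mode is therefore a root of some $d_s$. By Lemma 3, exactly the unbalanced blocks have nonzero roots.

It remains to show that a nonzero root $z$ of $d_s$ is attainable if and only if $P-j_s$ has a fort.

Put $M=H_c(z)$, and let a prime denote deletion of column $j_s$. By Lemma 4(c), $M'$ is faithful to $P-j_s$. In particular, $M[I_r,J_r]$ is nonsingular for all $r\ne s$.

We claim that $M+\Delta$ and $M'+\Delta'$ have the same left kernel for every allowed $\Delta$. Suppose $q^T(M'+\Delta')=0$. The columns in $J_1,\dots,J_{s-1}$ successively force $q$ to vanish on $I_1,\dots,I_{s-1}$. Thus $q$ is supported in $W_s$, and

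$$\bigl(q^T(M+\Delta)\bigr)_j=q_{I_s}^T\,M[I_s,\{j\}]\qquad\text{for all }j\in J_s.$$

This quantity vanishes for $j\in J_s\setminus\{j_s\}$. By Lemma 4(a) it also vanishes for $j=j_s$. The reverse inclusion of kernels is trivial, so the claim holds.

Hence $z$ is attainable exactly when some $M'+\Delta'$ has deficient row rank. By Lemma 2, this happens exactly when $P-j_s$ has a fort. This proves (c).

Since almost every $c$ is generic, the tolerance criterion follows from (a), (b) and (c). ∎

## 4. The algorithm

We count arithmetic on edge degrees at unit cost.

**Theorem 2.** *A fort or a complete forcing sequence can be found in time $O(ne)$. Tolerance can be decided deterministically in time $O(n^2e)$, and in time $O(ne)$ when $|C|=n+1$.*

*Proof.* **Forcing.** Maintain the current row set $W$, a set $Q$ of columns active at $W$, and a solid matching of $Q$ into $W$. The invariant is

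$$|N_W(J)|>|J|\qquad\text{for all }\emptyset\ne J\subseteq Q.\tag{2}$$

Start with $W=R$ and $Q=\emptyset$. If every active column belongs to $Q$, stop. Then $W$ is empty or is a fort.

Otherwise, add an active column to $Q$. By (2), the enlarged set satisfies Hall's condition, so one augmenting-path search extends the matching.

Form a digraph on $Q$, with $j\to j'$ when $j$ has a solid edge to the row matched with $j'$. Call $J\subseteq Q$ *tight* if $|N_W(J)|=|J|$. This means that no arc leaves $J$ and that $J$ has no unmatched neighbour in $W$. So there is a largest tight set $T$. It consists of the columns that cannot reach any column with an unmatched neighbour in $W$.

Process the strong components of $T$ with sinks first. When its turn comes, each component forms a block with its matched rows, for three reasons:

- its columns are still active;
- its remaining neighbours are exactly its matched rows;
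- each nonempty proper subset has an additional neighbour, by strong connectivity.

Append these blocks to the forcing sequence. Then remove $T$ from $Q$, and replace $W$ by $W'=W\setminus N_W(T)$.

For a nonempty set $J$ of remaining columns of $Q$, the set $J\cup T$ was not tight. Hence $|N_{W'}(J)|=|N_W(J\cup T)|-|T|>|J|$. So the remaining columns are active and (2) is restored.

Each round takes $O(e)$ time and increases $|Q|+|R\setminus W|$ by one. This quantity never exceeds $n$, so the total time is $O(ne)$.

**Tolerance.** Run the procedure on $P_0$, on $P$, and on at most $n$ patterns $P-j_s$. To test whether a block is balanced, solve $k=\alpha_i+\beta_j$ on a spanning tree of the block and check the other edges. The total time is $O(n^2e)$.

**The case $|C|=n+1$.** Now each $P-j_s$ is square. We claim that a square pattern has no fort if and only if it has a solid perfect matching and no perfect matching uses a dashed edge.

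If there is no fort, the block-triangular form in Lemma 2 confines every perfect matching to the blocks, and the blocks contain no dashed edges. Conversely, the two matching conditions make $\det(M+\Delta)$ nonzero and independent of $\Delta$ for a faithful $M$. Lemma 2 then excludes a fort.

The blocks of $P$ supply a solid matching of size $n-1$ in $P-j_s$. One augmenting-path search therefore tests the first condition. Given a solid perfect matching, a dashed edge lies in some perfect matching exactly when it lies on an alternating cycle, possibly of length two. One strong-component computation tests this. Each $P-j_s$ thus costs $O(e)$, giving $O(ne)$ in total. ∎

## 5. Real perturbations and nonzero entries

Let $V_{\mathbb R}$ be the set of $c\in\mathbb R^S$ for which $H_c(z)+\Delta_\delta(z)$ has rank less than $n$ for some real $\delta$ and some complex $z$.

It was observed in [1] that complex tolerance makes $V_{\mathbb R}$ a null set. An example there also shows that $V_{\mathbb R}$ and its complement can both have positive measure. Despite that example, the converse of the observation holds.

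**Theorem 3.** *The set $V_{\mathbb R}$ has measure zero if and only if $P$ is tolerant. Thus Theorems 1 and 2 also decide whether almost every real realization withstands every real perturbation. If $P_0$ or $P$ has a fort, then $V_{\mathbb R}$ has full measure.*

*Proof.* If $P$ is tolerant, Theorem 1 gives $\Lambda(c)=\emptyset$ for every generic real $c$.

Suppose $P_0$ or $P$ has a fort, and let $c$ be real and generic. In the first case take $z=0$. In the second, take a real $z\neq0$ at which $H_c(z)$ is faithful. Lemma 2 over ℝ gives $c\in V_{\mathbb R}$.

In the remaining non-tolerant case, some block $s$ is critical. By Lemma 3, $d_s$ has a positive root $z$ for all $c$ in a nonempty open subset of $\mathbb R^S$. For generic $c$ in that set, the matrix $M'$ in the proof of Theorem 1 is real and faithful to $P-j_s$. Lemma 2 over ℝ gives a real $\Delta'$ that makes $M'+\Delta'$ rank deficient. Extend $\Delta'$ by a zero column. The equality of left kernels then gives $c\in V_{\mathbb R}$. So $V_{\mathbb R}$ has positive measure. ∎

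Next, let $F^\times\subseteq F$, and require $\delta_f\ne0$ for $f\in F^\times$ in the definition of $\Lambda(c)$. Entries can now be zero, generic, arbitrary, or arbitrary nonzero. The case $F^\times=F$ with $S\cap F=\emptyset$ includes partial strong structural controllability [2].

Construct an ordinary pattern $P^+$ by replacing each $f=(i,j,k)\in F^\times$ with:

- a new row $r_f$ and a solid edge $(r_f,j,k)$;
- a new column with a solid edge to $r_f$ and a dashed edge to $i$;
- a new column with a solid edge to $i$ and a dashed edge to $r_f$.

The edges in the new columns have degree 0.

**Theorem 4.** *$P$ is tolerant under the restrictions $\delta_f\ne0$ ($f\in F^\times$) if and only if $P^+$ is tolerant. This can be decided in time $O((n+|F^\times|)^2e)$.*

*Proof.* Give the new solid edges any nonzero coefficients, and let $a_f$ be the coefficient of $(r_f,j,k)$.

A vector $q$ can be made to annihilate the two new columns for $f$ exactly when $q_i$ and $q_{r_f}$ are both zero or both nonzero. Equivalently, $a_fq_{r_f}=\delta_fq_i$ for some $\delta_f\ne0$. In that case the new row contributes $\delta_fq_iz^k$ to column $j$, which is exactly the contribution of the removed edge. Such a vector $q$ is nonzero if and only if its restriction to $R$ is nonzero.

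The two problems therefore have the same attainable modes. The pattern $P^+$ has $n+|F^\times|$ rows and size $O(e)$, so Theorem 2 gives the time bound. ∎

## 6. Numerically given systems

In [1], PTSC is used as a generic test for whether the structured controllability radius is finite. We now treat that question exactly. Recall that ∃ℝ is the class of problems polynomial-time reducible to the existential theory of the reals. It contains NP.

**Theorem 5.** *Given a rational pair $(A,B)$ and a set $F$ of positions, consider whether some perturbation supported on $F$ makes the pair uncontrollable.*

*(a) For complex perturbations, this is decidable in deterministic polynomial time.*

*(b) For real perturbations, this is ∃ℝ-complete. It remains so when $(A,B)$ is controllable, $A^2=-I$, and only $B$ is perturbed, in at most one entry per column.*

*Proof of (a).* First consider a constant complex matrix $M$ with row set $R$. For $W\subseteq R$, let $C(W)$ be the set of columns with no perturbable entry in the rows $W$. Define

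$$
\Phi(W)=\{i\in W:\ \operatorname{rank}M[W\setminus\{i\},C(W)]=\operatorname{rank}M[W,C(W)]\}.
$$

This is the union of the supports of the left null vectors of $M[W,C(W)]$. Iterate $\Phi$ from $R$ until it stabilizes at a set $W_\infty$.

If $q^T(M+\Delta)=0$ and $q$ is supported in $W$, then $q$ is supported in $\Phi(W)$. So if $W_\infty=\emptyset$, every $M+\Delta$ has full row rank.

If $W_\infty\ne\emptyset$, then $M[W_\infty,C(W_\infty)]$ has a left null vector with full support. Every other column can be cancelled using one perturbable entry, as in Lemma 2. Thus $O(n^2)$ ranks of submatrices decide whether $M$ can lose full row rank.

Now run this iteration on $H(\lambda)=[A-\lambda I,B]$, taking ranks over $\mathbb Q(\lambda)$. For each queried submatrix, record a nonzero minor whose order equals its rank, with the empty minor equal to 1. All minors have degree at most $n$. So each rank is the maximum of the ranks at $\lambda=0,\dots,n$, and a suitable minor is obtained by elimination and interpolation in polynomial time.

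If $z$ is not a root of any recorded minor, the run on $H(z)$ is identical to this run. That settles all such $z$ at once.

For the remaining $z$, factor the recorded minors over $\mathbb Q$, which takes polynomial time [10]. For each irreducible factor $p$, run the iteration over $\mathbb Q[\lambda]/(p)$. Its ranks equal the ranks at every root of $p$. To compute them, replace each entry by its value at the companion matrix of $p$, and divide the resulting rational rank by $\deg p$.

These polynomially many runs cover every $z\in\mathbb C$. The PBH test completes the decision.

*Proof of (b).* Membership in ∃ℝ follows by writing the PBH equations in real and imaginary parts.

Real solvability of a system of integer polynomial equations is ∃ℝ-complete [11]. By introducing variables for intermediate results, we may assume that the system has variables $x_1,\dots,x_N$ and equations of the forms

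$$x_a=1,\qquad x_a+x_b=x_h,\qquad x_ax_b=x_h.$$

We may also assume that at least one equation has the first form.

We build a homogeneous linear system with complex unknowns and real parameters. Introduce unknowns $w_0,\dots,w_N$, parameters $\delta_1,\dots,\delta_N$, and the equations

$$w_a+\delta_aw_0=0\qquad(1\le a\le N).$$

Encode $x_a=1$ by $w_a-w_0=0$. Encode $x_a+x_b=x_h$ by $w_a+w_b-w_h=0$. For each equation $x_ax_b=x_h$, introduce a new unknown $u$, a new real parameter $\eta$, and the equations

$$u-w_0-\mathrm i\,w_a=0,\qquad w_b+\mathrm i\,w_h+\eta u=0.\tag{3}$$

A nonzero solution must have $w_0\ne0$, so scale it to $w_0=1$. The equations containing the $\delta_a$ can be satisfied exactly when all $w_a$ are real. The equations (3) can then be satisfied exactly when $w_b+\mathrm iw_h$ is a real multiple of $1+\mathrm iw_a$, that is, when $w_h=w_aw_b$.

So the linear system has a nonzero solution for some real parameter values if and only if the original system has a real solution. When all parameters are zero, it has only the zero solution.

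To realize it as a control system, assign two states to each complex unknown, and let $A$ be block diagonal with blocks

$$\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

The left eigenspace of $A$ for the eigenvalue $\mathrm i$ consists of the vectors made of pairs $(w,\mathrm iw)$, one pair for each unknown $w$.

Give $B$ one column for each linear equation. A constant coefficient $\alpha+\mathrm i\beta$ of $w$ is represented by the entries $(\alpha,\beta)^T$ in the two rows belonging to $w$. Each real parameter is then a perturbation of a single entry of $B$, and each column has at most one such entry.

By the PBH test, $\mathrm i$ is an uncontrollable mode exactly when the linear system has a nonzero solution. The only other eigenvalue of $A$ is $-\mathrm i$, which behaves identically by conjugation. The unperturbed pair is controllable, and the construction has polynomial size. ∎

**Corollary 6.** *Suppose the entries of $[A(\theta),B(\theta)]$ are affine functions of $\theta\in\mathbb C^r$ with rational coefficients. There is a bounded-error randomized polynomial-time algorithm that decides whether, for almost every $\theta$, the pair stays controllable under all complex perturbations supported on $F$.*

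*Proof.* We track degrees in the genericity argument of [1]. Put $D=\max(3,n^2)$ and $\ell=\max(2,|F|)$. The maximal minors $f_\nu(\theta,\delta)$ of the perturbed controllability matrix have degree at most $D$.

Kollár's effective Nullstellensatz [12] implies the following. Polynomials $f_\nu$ of degree at most $D$ in $\ell$ variables have no common complex zero if and only if $1=\sum g_\nu f_\nu$ for some $g_\nu$ of degree at most $D^\ell$.

For each $\theta$, tolerance is therefore equivalent to solvability of a linear system in the coefficients of the $g_\nu$. This system has at most $L=(D^\ell+D+1)^\ell$ equations, and its entries have degree at most $D$ in $\theta$. Its coefficient matrix and augmented matrix both have their generic ranks outside the zero set of a nonzero polynomial of degree at most $2DL$.

Choose $\theta$ uniformly from $\{1,\dots,K\}^r$, where $K$ is the least power of two with $K\ge6DL$. By the Schwartz–Zippel lemma [13], this point lies in that zero set with probability at most $1/3$. Its coordinates have $O(\ell^2\log D)$ bits. Apply Theorem 5(a) to $(A(\theta),B(\theta))$. The large linear system is never constructed. ∎

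## 7. Remaining questions

Two questions are not settled here. For a non-tolerant pattern, we do not determine in general whether $V_{\mathbb R}$ has full measure or only positive measure. We also do not derandomize Corollary 6.
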